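\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\OR}{OR}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\proj}[1]{|#1\rangle\langle#1|}
\newcommand{\cgscon}{\ensuremath{\mathsf{CGSCON}}}
\newcommand{\QCMA}{\ensuremath{\mathsf{QCMA}}}
\newcommand{\NP}{\ensuremath{\mathsf{NP}}}
\newcommand{\Hsw}{H_{\mathrm{sw}}}
\newcommand{\Hchk}{H_{\mathrm{chk}}}
\newcommand{\Hid}{H_{\mathrm{id}}}
\newcommand{\psid}{\psi_{\mathrm{id}}}
\newcommand{\phid}{\phi_{\mathrm{id}}}
\newcommand{\Enc}{\mathcal{E}}

\title{QCMA hardness of ground space connectivity\\ for 2-local commuting Hamiltonians}
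\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The ground space connectivity problem asks whether a given number of 2-qubit gates can carry one ground state of a Hamiltonian to another without raising the energy along the way. Gosset, Mehta and Vidick proved that it is \QCMA-complete for $21$-local commuting Hamiltonians. We lower the locality to $2$. The problem is \QCMA-complete even for classical Ising Hamiltonians, and even if the path in a yes-instance must stay exactly in the ground space. We also give reductions that produce a single frustration-free instance which is sound against paths of every length. These have locality $3$ on a two-dimensional grid, and locality $5$ when the two ground states are required to be computational basis states.
\end{abstract}

\section{Introduction}

The local Hamiltonian problem is the quantum counterpart of constraint satisfaction, and it is complete for $\mathsf{QMA}$~\cite{KSV02}. Hamiltonians whose terms commute sit between the classical and the quantum case. Their ground states can be highly entangled, and yet their ground energy problem is in \NP\ for $2$-local terms~\cite{BV05}, for $3$-local terms on qubits~\cite{AE11}, and for plaquette terms on a square lattice of qubits~\cite{Sch11}. For general commuting Hamiltonians the complexity is open; see~\cite{SZ26} for a recent account.

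This paper concerns a different question about the ground space. Following the classical study of reconfiguration~\cite{GKMP09}, Gharibian and Sikora~\cite{GS18} asked whether two given ground states are joined by a short sequence of $2$-qubit gates along which the energy stays low. They proved that this is \QCMA-complete for $5$-local Hamiltonians. Gosset, Mehta and Vidick~\cite{GMV17} showed that it remains so for commuting Hamiltonians, at locality $21$. Later work treats stoquastic Hamiltonians~\cite{NHES20}, translation-invariant chains~\cite{WBG20} and hardness of approximation~\cite{GH24}, in each case with terms that need not commute. Closest to our setting is the theorem of Nagaj, Hangleiter, Eisert and Schwarz~\cite{NHES20} that the ground \emph{energy} of a $3$-local commuting Hamiltonian is $\mathsf{QMA}$-hard to estimate if one qubit is pinned to a fixed state from outside. We know of no published improvement on $21$ for commuting connectivity.

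We show that connectivity is already hard at the smallest locality that allows qubits to interact, and that the Hamiltonian does not have to be quantum at all.

\begin{theorem*}[Informal]
Ground space connectivity on qubits is \QCMA-complete, with perfect completeness, for each of the following:
\begin{enumerate}
\item[(a)] classical Ising Hamiltonians, which are $2$-local and commuting;
\item[(b)] frustration-free $3$-local commuting Hamiltonians on a two-dimensional grid;
\item[(c)] frustration-free $5$-local commuting Hamiltonians, with computational basis states as endpoints.
\end{enumerate}
\end{theorem*}

The three parts trade locality against other features. In (a) the Hamiltonian depends on the number $m$ of gates allowed, and it has more qubits than $m$ gates can touch. In (b) and (c), as in~\cite{GMV17}, one instance is sound for all $m$ at once. The energy lower bound decays as $m^{-4}$, compared with $m^{-6}$ there. In (a) and (b) the endpoints are entangled states given by circuits, as the definition of the problem permits; with basis states as endpoints, (a) would be in \NP. Part (c) keeps the basis state endpoints used in~\cite{GMV17} and reaches the locality that~\cite{GS18} obtained without commutativity.

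The reduction of~\cite{GMV17} stores a non-commuting Hamiltonian in the commuting terms. For (a) and (b) we store it in the \emph{endpoints}. The starting state contains a secret question, which names one constraint of a quantum satisfiability instance, together with a quantum message that depends on the question. To reach the final state one must measure the message and write down a classical answer, and the Hamiltonian only compares this answer with the question. The answer can be made safe by teleporting a satisfying state. This is a zero-error variant of Morimae's verification protocol with a trusted center~\cite{Mor20}. It remains to keep the question secret from a path that may act on any qubit. For (a) we put the question in a superposition of many locations. For (b) we encode it in a code of distance $2$. Such a code does not stop $2$-qubit gates from rotating the secret qubits, but it stops them from reading those qubits, and we show that this is enough. Part (c) is a separate argument, in which a $2$-qubit gate is forced to act on two control qubits and so cannot act on the data.

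Other ingredients come from earlier work. A switch that cannot be crossed without turning on a check is the basic device of~\cite{GS18}, and we analyze ours as in the Small Projection Lemma of~\cite{GMV17}. Making two layers commute by orthogonal controls, as we do in (c), is from~\cite{GMV17,NHES20}. Our classical gadgets are in the spirit of constraint logic~\cite{HD05}. The problem we reduce from combines Bravyi's clock~\cite{Bra06} with perfect completeness for \QCMA~\cite{JKNN12}, and it resembles the two-basis satisfiability problem of Ma and Natarajan~\cite{MN25}.

Section~\ref{sec:prelim} defines the problems. Section~\ref{sec:main} contains the reductions, and Section~\ref{sec:conc} lists open questions. Hardness of the starting problem is proved in Appendix~\ref{app}.

\section{Preliminaries}\label{sec:prelim}

All particles are qubits. A \emph{$k$-local Hamiltonian} is a sum of positive semidefinite terms, each of norm at most $1$ and acting on at most $k$ qubits. It is \emph{commuting} if the terms commute pairwise, and \emph{classical} if they are diagonal in the computational basis. An \emph{Ising Hamiltonian} is a classical $2$-local Hamiltonian. We identify a qubit $x$ with the projector $\proj{1}$ on it, so that a polynomial in bits denotes a diagonal operator. We write $\mathbf{1}_q$ for the string whose only $1$ is in position $q$. We use the standard definition of \QCMA\ as a class of promise problems.

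A \emph{path} of length $m$ from $\ket{\psi}$ is a sequence $\ket{\psi_0}=\ket{\psi}$, $\ket{\psi_i}=U_i\ket{\psi_{i-1}}$ for $1\le i\le m$, where each $U_i$ is a unitary on at most two qubits, possibly the identity. Its \emph{energy} is $\max_i\bra{\psi_i}H\ket{\psi_i}$.

\begin{defn}[$k$-\cgscon~\cite{GS18,GMV17}]
The input is a $k$-local commuting Hamiltonian $H$, circuits preparing two ground states $\ket{\psi}$ and $\ket{\phi}$, an integer $m$ in unary, and thresholds $0\le c<s$ with $s-c$ at least inverse polynomial. The \emph{cost} of a path of length $m$ from $\ket\psi$ is the larger of its energy and $\|\ket{\psi_m}-\ket{\phi}\|$. It is promised that one of the following holds, and the task is to decide which.
\begin{itemize}
\item (YES) Some path of length $m$ has cost at most $c$.
\item (NO) Every path of length $m$ has cost at least $s$.
\end{itemize}
\end{defn}

We make $m$ part of the input, as in~\cite{GS18}, because the soundness bounds of~\cite{GS18,GMV17} and of this paper all decay with $m$. We will say explicitly when $H$, $\ket\psi$ and $\ket\phi$ do not depend on $m$. The circuits for the endpoints in our reductions use a fixed finite set of gates with algebraic entries.

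Let $\ket{\theta_\pm}$ be the real eigenvectors of the Hadamard gate, with eigenvalues $\pm1$. All our reductions start from the following problem.

\begin{defn}[Two-basis problem]\label{def:two}
Each qubit $i\in[n]$ comes with a list $\mathcal{B}_i$, which is either $\{\ket0,\ket1,\ket+,\ket-\}$ or $\{\ket0,\ket1,\ket{\theta_+},\ket{\theta_-}\}$. There are $J$ constraints, where $J$ is a power of two. Constraint $j$ is a set $S_j$ of four qubits and a vector $\ket{v_j}=\bigotimes_{i\in S_j}\ket{v_{j,i}}$ with $\ket{v_{j,i}}\in\mathcal{B}_i$. Put
\[
K=\sum_{j=1}^J\proj{v_j}\otimes I .
\]
Given also $\ell$ in unary and an inverse polynomial $\beta\le1$, decide which of the following holds.
\begin{itemize}
\item (YES) $K\ket\eta=0$ for a state $\ket\eta$ that is prepared exactly by $\ell$ two-qubit gates, using ancillas that return to $\ket0$.
\item (NO) $K\succeq\beta I$.
\end{itemize}
\end{defn}

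\begin{lem}\label{lem:two}
The two-basis problem is \QCMA-hard.
\end{lem}

The proof is in Appendix~\ref{app}. Note that $K$ is a real matrix. Throughout we put $\gamma=\beta/(16J)$.

\section{QCMA-completeness of \cgscon}\label{sec:main}

Our main result is the following.

\begin{theorem}\label{thm:main}
Each of these problems is \QCMA-complete.
\begin{enumerate}
\item[(a)] $2$-\cgscon, where $H$ is an Ising Hamiltonian and $c$ is its ground energy.
\item[(b)] $3$-\cgscon\ with $c=0$, where the qubits lie on a square grid, at most five per site, and each term acts within two adjacent sites.
\item[(c)] $5$-\cgscon\ with $c=0$, where $\ket\psi$ and $\ket\phi$ are computational basis states.
\end{enumerate}
In (b) and (c) the hard instances $(H,\ket\psi,\ket\phi)$ do not depend on $m$. For a no-instance and any $m\ge1$, every path of length $m$ that ends within distance $1/2$ of $\ket\phi$ has energy at least $1/(m^4\poly(n))$.
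\end{theorem}

We postpone the normalization of terms to the end of the section. We first build two classical gadgets from the quadratic polynomial
\[
\OR(x;y,y')=x(1-y-y')+2yy' .
\]
On bits it takes values in $\{0,1,2\}$. It vanishes if and only if $y+y'\le1$ and $x\le y+y'$. We may therefore regard it either as one positive semidefinite $3$-local term or as a sum of $2$-local terms.

The first gadget is a switch on a bit $g$ and three bits $z=z_1z_2z_3$:
\[
\Hsw=\OR(1-g;z_1,z_3)+z_1z_2+(1-z_2)z_3 .
\]
If $g=0$, it vanishes only for $z=100$ and $z=011$. If $g=1$, it vanishes at every point of the sequence
\begin{equation}\label{eq:flip}
100\to000\to010\to011 .
\end{equation}
Let $\Pi_0$ and $\Pi_1$ project onto $(g,z)=(0,100)$ and $(g,z)=(0,011)$. The next lemma is an instance of the Small Projection Lemma of~\cite{GMV17}.

\begin{lem}[Switch Lemma]\label{lem:switch}
Let $\ket{\psi_0},\dots,\ket{\psi_m}$ be a path of vectors, not necessarily normalized, with $\Pi_0\ket{\psi_0}=\ket{\psi_0}$. Then for some $i$,
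\[
\bra{\psi_i}(\Hsw+g)\ket{\psi_i}\ge\|\Pi_1\ket{\psi_m}\|^2/m^2 .
\]
\end{lem}

\begin{proof}
Let $\Pi=I-\Pi_0-\Pi_1$, so that $\Pi\preceq\Hsw+g$. The strings $100$ and $011$ differ in three places, so $\Pi_1U_i\Pi_0=0$. Hence $\|\Pi_1\ket{\psi_i}\|\le\|\Pi_1\ket{\psi_{i-1}}\|+\|\Pi\ket{\psi_{i-1}}\|$. Summing over $i$ shows that $\|\Pi\ket{\psi_i}\|\ge\|\Pi_1\ket{\psi_m}\|/m$ for some $i$.
\end{proof}

The second gadget checks an answer against a question. Fix an instance of the two-basis problem. An \emph{answer} is a string $a\in\{0,1\}^{2n}$, which names the Pauli operator $\sigma_a=\bigotimes_{i=1}^nX^{a_{2i-1}}Z^{a_{2i}}$. A \emph{question} is a triple $q=(j,\tau,\nu)$. Here $j\in[J]$, the string $\tau$ assigns a bit $\tau_i$ to each of the eight positions in $I_q=\{2i-1,2i:i\in S_j\}$, and $\nu\in\{0,1\}$. The bit $\nu$ only serves to give each question an identical \emph{twin}. There are $Q=512J$ questions, which we number $1,\dots,Q$. We say that $a$ \emph{matches} $q$, and write $a\sim q$, if $a_i=\tau_i$ for all $i\in I_q$.

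The gadget acts on $g$, on $2n$ answer bits $a_i$, and on auxiliary bits $d_{q,i,b}$, $w_{q,i}$, $u_{q,i}$ and $u_{q,0}$, for $q\in[Q]$, $i\in[2n]$ and $b\in\{0,1\}$. We use the abbreviations $d_{0,i,1}=a_i$, $d_{0,i,0}=1-a_i$ and $u_{0,0}=g$. Let $\Hchk$ be the sum of all the terms
\begin{align}
&d_{q,i,b}\,(1-d_{q-1,i,b}),\label{eq:t1}\\
&u_{q-1,0}\,(1-u_{q,0}),\label{eq:t2}\\
&\OR(u_{q,i-1};w_{q,i},u_{q,i}),\label{eq:t3}\\
&w_{q,i}\,(1-d_{q,i,1-\tau_i})\ \text{ if }i\in I_q,\qquad w_{q,i}\ \text{ if }i\notin I_q .\label{eq:t4}
\end{align}
The terms \eqref{eq:t1} and \eqref{eq:t2} are wires that carry $a$ and $g$ to each question. We call $f_q=u_{q,2n}$ the \emph{flag} of $q$. If $g$ and all auxiliary bits are $0$, then $\Hchk=0$ for every $a$.

\begin{lem}[Flag Lemma]\label{lem:flag}
\leavevmode
\begin{enumerate}
\item If an assignment has $\Hchk=0$ and $g=1$, then $f_q=1$ whenever $a\sim q$.
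\item There are target values for $g$ and the auxiliary bits, computable from $a$ in polynomial time, with the following properties. The target of $g$ is $1$, and the target of $f_q$ is $1$ exactly when $a\sim q$. If these bits start at $0$ and receive their targets one at a time, in a fixed order independent of $a$, then $\Hchk=0$ throughout.
\end{enumerate}
\end{lem}

\begin{proof}
For the first claim, \eqref{eq:t2} gives $u_{q,0}=1$. If $w_{q,i}=1$, then \eqref{eq:t4} and \eqref{eq:t1} give $i\in I_q$ and $a_i\ne\tau_i$. So when $a\sim q$ all $w_{q,i}$ vanish, and \eqref{eq:t3} gives $u_{q,i}=1$ for $i=1,\dots,2n$ in turn.

For the second claim, let $d_{q,i,b}=1$ exactly when $a_i=b$. Let $u_{q,i}=1$ exactly when $a$ agrees with $\tau$ on $I_q\cap\{1,\dots,i\}$, and let $w_{q,i}=u_{q,i-1}-u_{q,i}$. First assign the bits $d_{q,i,b}$ in order of increasing $q$. Next assign $u_{q,i}$ and $w_{q,i}$ in order of decreasing $i\ge1$. Then assign $u_{q,0}$ in order of decreasing $q$, and finally $g$. In each of \eqref{eq:t1}--\eqref{eq:t4} the first variable is assigned after the others, and the term vanishes at the target values. Until its first variable is assigned the term also vanishes, since $w_{q,i}$ and $u_{q,i}$ are never both $1$.
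\end{proof}

We now describe the quantum message. Let $M$ and $R$ be $n$-qubit registers. For $q=(j,\tau,\nu)$ define a state $\ket{\chi_q}$ on $MR$ as follows. For $i\in S_j$, the qubit $M_i$ is in the state $X^{\tau_{2i-1}}Z^{\tau_{2i}}\ket{v_{j,i}}$ and $R_i$ is in the state $\ket0$. For $i\notin S_j$, the pair $M_iR_i$ is in the state $(\ket{00}+\ket{11})/\sqrt2$. Let $\rho_q$ be the reduced state on $M$. Then
\begin{equation}\label{eq:sums}
\sum_q\rho_q=Q\,2^{-n}I,\qquad\qquad\sum_{q:\,a\sim q}\rho_q=2^{5-n}\,\sigma_aK\sigma_a^\dagger\quad\text{for every }a .
\end{equation}
The first identity holds because averaging over $\tau$ makes the four qubits in $S_j$ maximally mixed. For the second, note that $a$ matches exactly two questions for each $j$, and both have $\rho_q=2^{4-n}\sigma_a(\proj{v_j}\otimes I)\sigma_a^\dagger$.

The \emph{hidden register} consists of $R$ and $Q$ further qubits $h_1,\dots,h_Q$. The \emph{visible register} consists of $M$, the bits of the two gadgets, and a workspace of polynomial size. Define
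\[
\Hid=\Hsw+\Hchk+\sum_qf_qh_q,\qquad\qquad
\ket\Omega=Q^{-1/2}\sum_q\ket{\mathbf 1_q}_h\ket{\chi_q}_{MR},
\]
and
\[
\ket{\psid}=\ket\Omega\ket{0\cdots0}\ket{100}_z,\qquad\qquad\ket{\phid}=\ket\Omega\ket{0\cdots0}\ket{011}_z .
\]
Both states lie in the kernel of $\Hid$. The core of the proof is that $\Hid$ behaves correctly in an ideal setting where the hidden qubits may be rotated but not read.

\begin{theorem}[Ideal reduction]\label{thm:ideal}
\leavevmode
\begin{itemize}
\item \textbf{(Completeness)} For a yes-instance there is a path from $\ket\psid$ to $\ket\phid$ that stays in the kernel of $\Hid$ and acts only on the visible register. Its length is at most a polynomial bound $m_0$ computable from the instance.
\item \textbf{(Soundness)} For a no-instance, let $\ket\xi=(W\otimes L)\ket\psid\ket{0\cdots0}$. Here $W$ is any unitary on the visible register and any number of ancillas, and $L$ is a tensor product of one-qubit unitaries on the hidden register. Then
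\[
\bra\xi\Hid\ket\xi\ge\gamma\,\bra\xi g\ket\xi .
\]
\end{itemize}
\end{theorem}

\begin{proof}
We treat the two cases in turn.

\paragraph{Completeness.} Use the following sequence of gates.
\begin{enumerate}
\item Prepare $\ket\eta$ in a part $D$ of the workspace.
\item Rotate $DM$ from the Bell basis $\{2^{-n/2}\sum_x\ket x\otimes\sigma_a\ket x\}_a$ to the computational basis, and copy $a$ to the answer bits. Compute the targets of Lemma~\ref{lem:flag} reversibly in the workspace.
\item Copy the targets to the gadget by CNOT gates, in the order given by that lemma.
\item Change $z$ as in \eqref{eq:flip}.
\item Undo steps 3, 2 and 1.
\end{enumerate}
This maps $\ket\psid$ to $\ket\phid$. The term $\Hsw$ vanishes throughout, since $g=1$ during step 4. The term $\Hchk$ vanishes by Lemma~\ref{lem:flag}.

It remains to consider $f_qh_q$. In the branch with $h_q=1$, step 2 yields the answer $a$ with probability $2^{-n}\bra{\bar\eta}\sigma_a^\dagger\rho_q\sigma_a\ket{\bar\eta}$, where $\bar\eta$ is the complex conjugate of $\eta$. By \eqref{eq:sums}, the sum of these probabilities over all $q$ with $a\sim q$ is $2^{5-2n}\bra{\bar\eta}K\ket{\bar\eta}$. This is zero because $K$ is real. So the answer never matches the question in its branch, and $f_q$ is never raised in the branch with $h_q=1$.

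\paragraph{Soundness.} Measure $\ket\xi$ in the computational basis, and let $y$ be the outcome on the visible register and the ancillas. Applying $W$ and measuring $y$ implements a POVM $\{F_y\}$ on $M$. By \eqref{eq:sums}, $\Pr[y]=2^{-n}\Tr F_y$.

Fix $q$, and let $L_q$ be the factor of $L$ on $h_q$. The other factors do not affect the joint distribution of $y$ and $h_q$, so we may drop them. The strings $\mathbf 1_r$, $r\in[Q]$, remain distinct when position $q$ is deleted, so different branches $r$ do not interfere. Keeping only the branches of $q$ and its twin, we get
\begin{equation}\label{eq:twin}
\Pr[y,\,h_q=1]\ \ge\ \frac1Q\Big(|\bra1L_q\ket1|^2+|\bra1L_q\ket0|^2\Big)\Tr(F_y\rho_q)=\frac1Q\Tr(F_y\rho_q).
\end{equation}

Since $\Hid$ is diagonal,
\[
\bra\xi\Hid\ket\xi\ \ge\ \sum_y\Big(\Hchk(y)\Pr[y]+\sum_qf_q(y)\Pr[y,\,h_q=1]\Big).
\]
It suffices to show that each $y$ with $g=1$ contributes at least $\gamma\Pr[y]$. This is clear if $\Hchk(y)\ge1$. Otherwise $\Hchk(y)=0$. Let $a$ be the answer in $y$. Lemma~\ref{lem:flag} gives $f_q(y)=1$ whenever $a\sim q$. By \eqref{eq:twin}, \eqref{eq:sums} and $K\succeq\beta I$, the contribution of $y$ is then at least
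\[
\frac{2^{5-n}}Q\Tr(F_y\sigma_aK\sigma_a^\dagger)\ \ge\ \frac{32\beta}Q\Pr[y]=\gamma\Pr[y].\qedhere
\]
\end{proof}

We give two ways to enforce the ideal setting. The first uses the fact that a short path touches few qubits. The hidden register is placed in a superposition of many locations. A path cannot visit most of them, whereas the Hamiltonian is coupled to all of them.

\begin{theorem}[Hiding by location]\label{thm:ising}
Given an instance of the two-basis problem and $m\ge m_0$ in unary, one can construct in polynomial time a nonnegative quadratic polynomial $H$ in bits, with integer coefficients, and circuits for two states $\ket\psi,\ket\phi$ in its kernel, such that:
\begin{itemize}
\item \textbf{(Completeness)} For a yes-instance, some path of length $m$ and energy $0$ leads from $\ket\psi$ to $\ket\phi$.
\item \textbf{(Soundness)} For a no-instance, every path of length $m$ from $\ket\psi$ that ends within $1/2$ of $\ket\phi$ has energy at least $\gamma/(18m^2)$.
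\end{itemize}
\end{theorem}

\begin{proof}
Let $N$ be the least power of two with $N\ge8m$. Take one visible register and $N$ copies $(h^{(t)},R^{(t)})$ of the hidden register, which we call \emph{slots}. Put
\[
H=\Hsw+\Hchk+\sum_{t=1}^N\sum_qf_qh_q^{(t)} .
\]
Let $\ket{\psi^{(t)}}$ be $\ket\psid$ with its hidden register in slot $t$ and all other slots zero. Put $\ket\psi=N^{-1/2}\sum_t\ket{\psi^{(t)}}$, and define $\ket\phi$ from $\ket\phid$ in the same way.

These states are easy to prepare. A binary tree of two-qubit gates creates the uniform superposition of the $QN$ strings of weight one on the bits $h_q^{(t)}$. Controlled on $h^{(t)}_q$, where $q=(j,\tau,\nu)$, apply a Hadamard gate to $R_i^{(t)}$ for each $i\notin S_j$. Apply a CNOT from every $R_i^{(t)}$ to $M_i$. Then, controlled on $h_q^{(t)}$, rotate $M_i$ to the required state for each $i\in S_j$. Finally set $z$.

\paragraph{Completeness.} The gates of Theorem~\ref{thm:ideal} act only on the visible register, and they keep each $\ket{\psi^{(t)}}$ in the kernel of $H$. Their number does not depend on $N$.

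\paragraph{Soundness.} Fix gates $U_1,\dots,U_m$, and let $T$ be the set of slots on which none of them acts. Then $|T|\ge N-2m\ge3N/4$. For $t\in T$, let $P_t$ project onto the strings in which $t$ is the only slot of $T$ with $h^{(t)}\ne0$. These projectors are diagonal and mutually orthogonal, and they commute with every $U_i$. Hence
\[
P_t\ket{\psi_i}=N^{-1/2}\,U_i\cdots U_1\ket{\psi^{(t)}} .
\]
Up to the factor $N^{-1/2}$, this is a state of the form considered in Theorem~\ref{thm:ideal}. Slot $t$ is the hidden register, $L=I$, and all other slots are ancillas. The operator $H$ dominates both $\Hsw$ and the copy of $\Hid$ for slot $t$. Therefore
\[
\bra{\psi_i}P_tHP_t\ket{\psi_i}\ge\frac\gamma2\bra{\psi_i}P_t(\Hsw+g)P_t\ket{\psi_i}.
\]
Let $P=\sum_{t\in T}P_t$. All the operators involved are diagonal and $H\succeq0$, so summing over $t$ gives
\[
\bra{\psi_i}H\ket{\psi_i}\ge\frac\gamma2\bra{\psi_i}P(\Hsw+g)P\ket{\psi_i}.
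\]
The vectors $P\ket{\psi_i}$ form a path that starts in the range of $\Pi_0$, and
\[
\|\Pi_1P\ket{\psi_m}\|\ge\|\Pi_1P\ket\phi\|-\tfrac12\ge\sqrt{3/4}-\tfrac12>\tfrac13 .
\]
Lemma~\ref{lem:switch} now gives the bound $\gamma/(18m^2)$.
\end{proof}

The second way to hide the question works against paths of any length. It uses the five-qubit planar code~\cite{BK98}, with stabilizer generators and logical operators
\[
X_1X_2X_3,\quad X_3X_4X_5,\quad Z_1Z_3Z_4,\quad Z_2Z_3Z_5,\qquad\bar Z=Z_1Z_2,\quad\bar X=X_1X_4 .
\]
Every qubit lies in a generator of each type. Hence every Pauli operator of weight one anticommutes with some generator, and its compression to the code space is zero. The small weights of the generators and of $\bar Z$ keep the Hamiltonian $3$-local. The price is that $2$-qubit gates can rotate an encoded qubit, which is why Theorem~\ref{thm:ideal} allows the unitary $L$. Let $\Lambda=O(nJ)$ be twice the number of terms of $\Hid$, so that $\|\Hid\|\le\Lambda$.

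\begin{theorem}[Hiding by encoding]\label{thm:code}
Given an instance of the two-basis problem, one can construct in polynomial time a commuting Hamiltonian $H$ with $3$-local terms, laid out as in Theorem~\ref{thm:main}(b), and circuits for two states $\ket\psi,\ket\phi$ in its kernel, such that:
\begin{itemize}
\item \textbf{(Completeness)} For a yes-instance, some path of length $m_0$ and energy $0$ leads from $\ket\psi$ to $\ket\phi$.
\item \textbf{(Soundness)} For a no-instance and every $m$, every path of length $m$ from $\ket\psi$ that ends within $1/2$ of $\ket\phi$ has energy at least $\gamma/(260\Lambda m^4)$.
\end{itemize}
\end{theorem}

\begin{proof}
Encode each hidden qubit in its own block of five qubits. Let $\Enc$ be the encoding isometry, extended by the identity on the visible register, and let $P=\Enc\Enc^\dagger$. Let $H_{\mathrm{code}}$ be the sum of $(I-S)/2$ over the generators $S$ of all blocks. Put
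\[
H=\Hsw+\Hchk+H_{\mathrm{code}}+\sum_qf_q\otimes\tfrac12(I-\bar Z_{h_q}),\qquad\ket\psi=\Enc\ket\psid,\qquad\ket\phi=\Enc\ket\phid .
\]
The terms are positive semidefinite and $3$-local, and they commute. Moreover $H\Enc=\Enc\Hid$, $HP=PH$ and $H\succeq I-P$. The endpoints are prepared as in the previous proof with a single slot, followed by a Clifford encoding circuit.

For the layout, put the bits with indices $(q,i)$ at site $(q,i)$, including $u_{q,0}$ at $(q,0)$. Put $a_i$ at $(0,i)$, the bits $g$ and $z$ at $(0,0)$, and the block of $h_q$ at $(q,2n+1)$. Give every remaining block or qubit an unused site. Each term then acts within two adjacent sites.

\paragraph{Completeness.} The gates of Theorem~\ref{thm:ideal} act on the visible register, so they commute with $\Enc$.

\paragraph{Soundness.} Let $E$ be the energy of the path, so that $\|(I-P)\ket{\psi_i}\|\le\sqrt E$ for all $i$. We approximate the path by one to which Theorem~\ref{thm:ideal} applies.

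Let $\ket{\xi_i}=\Enc^\dagger\ket{\psi_i}$ and $C_i=\Enc^\dagger U_i\Enc$. If $U_i$ acts on two qubits of the same block, then $C_i$ acts on a single hidden qubit. Otherwise $U_i$ meets each block in at most one qubit. Expand $U_i$ in Pauli operators. Every summand that is nontrivial on a block is then compressed to zero, so $C_i$ acts only on the visible register. In both cases $C_i$ is a contraction with a polar decomposition $C_i=W_i|C_i|$, in which the unitary $W_i$ acts on the same register as $C_i$.

Since $(1-x)^2\le1-x^2$ on $[0,1]$,
\[
\|(W_i-C_i)\ket{\xi_{i-1}}\|^2\le\|\ket{\xi_{i-1}}\|^2-\|C_i\ket{\xi_{i-1}}\|^2=\|(I-P)U_iP\ket{\psi_{i-1}}\|^2\le4E .
\]
The last step uses $U_iP\ket{\psi_{i-1}}=\ket{\psi_i}-U_i(I-P)\ket{\psi_{i-1}}$. The same identity gives $\|\ket{\xi_i}-C_i\ket{\xi_{i-1}}\|\le\sqrt E$. Hence $\|\ket{\xi_i}-W_i\ket{\xi_{i-1}}\|\le3\sqrt E$. By induction, the states $\ket{\xi_i'}=W_i\cdots W_1\ket\psid$ satisfy
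\[
\|\ket{\xi_i}-\ket{\xi'_i}\|\le3m\sqrt E .
\]

Each $\ket{\xi'_i}$ has the form required by Theorem~\ref{thm:ideal}. Also $\bra{\xi_i}\Hid\ket{\xi_i}=\bra{\psi_i}PHP\ket{\psi_i}\le E$. Therefore
\[
\sqrt\gamma\,\|g\ket{\xi'_i}\|\le\|\Hid^{1/2}\ket{\xi'_i}\|\le\sqrt E+3m\sqrt{\Lambda E}\le4m\sqrt{\Lambda E},
\]
and so
\[
\|g\ket{\psi_i}\|\le\|g\ket{\xi_i}\|+\sqrt E\le\|g\ket{\xi_i'}\|+4m\sqrt E\le8m\sqrt{\Lambda E/\gamma}.
\]
It follows that $\bra{\psi_i}(\Hsw+g)\ket{\psi_i}\le65m^2\Lambda E/\gamma$ for every $i$. Since $\|\Pi_1\ket{\psi_m}\|\ge1/2$, Lemma~\ref{lem:switch} shows that the left side is at least $1/(4m^2)$ for some $i$.
\end{proof}

When the endpoints are basis states, no secret can be planted in them. We then use two layers $A$ and $B$, and let the bit $g$ select the active one. We tie $g$ to a second bit $g'$. A gate that changes both cannot act on the data, so the data must satisfy both layers at that moment.

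\begin{theorem}[Basis state endpoints]\label{thm:basis}
Given an instance of the two-basis problem, one can construct in polynomial time a commuting Hamiltonian $H$ with $5$-local terms, two basis states $\ket\psi,\ket\phi$ in its kernel, and a polynomial bound $m_1$, such that:
\begin{itemize}
\item \textbf{(Completeness)} For a yes-instance, some path of length $m_1$ and energy $0$ leads from $\ket\psi$ to $\ket\phi$.
\item \textbf{(Soundness)} For a no-instance and every $m$, every path of length $m$ from $\ket\psi$ that ends within $1/2$ of $\ket\phi$ has energy at least $\gamma/(404m^4)$.
\end{itemize}
\end{theorem}

\begin{proof}
The \emph{data register} has a block of four qubits $x_{i,\alpha}$, $\alpha\in\mathcal B_i$, for each $i\in[n]$. Since $\mathcal B_i$ is a union of two orthonormal bases,
\[
V_i=2^{-1/2}\sum_{\alpha\in\mathcal B_i}\ket{\mathbf 1_\alpha}\bra\alpha
\]
is an isometry from one qubit into block $i$. It satisfies $V_i^\dagger x_{i,\alpha}V_i=\frac12\proj\alpha$. Put $V=\bigotimes_iV_i$ and
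\[
A=\sum_{j=1}^J\prod_{i\in S_j}x_{i,v_{j,i}},\qquad\qquad B=\sum_{i=1}^n(I-V_iV_i^\dagger).
\]
Then $V^\dagger AV=K/16$, and the kernel of $B$ is the range of $V$. Add the bits $g,g',z$ and a workspace, and let
\[
H=\Hsw+(g-g')^2+(1-g)\otimes A+g\otimes B .
\]
The terms of $A$ are diagonal, the terms of $B$ act on disjoint blocks, and $g(1-g)=0$. So the terms of $H$ commute, and they are $5$-local. In $\ket\psi$ and $\ket\phi$ all bits are zero except for $z$, which is $100$ and $011$ respectively.

\paragraph{Completeness.} Prepare $V\ket\eta$ in the workspace, and swap it into the data register one qubit at a time. Since $V^\dagger AV=K/16$, the polynomial $A$ vanishes on every string in the support of $V\ket\eta$. It still vanishes when some bits of such a string are replaced by $0$. So the energy is zero during the swaps. The data now lie in the kernels of both $A$ and $B$. Flip $g$ and $g'$ with one gate, change $z$ as in \eqref{eq:flip}, and flip $g$ and $g'$ back. Then undo the swaps and the preparation.

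\paragraph{Soundness.} Let $\Pi_A$ and $\Pi_B$ project onto the ranges of $A$ and $B$. We have $\Pi_A\preceq A\preceq J\Pi_A$, $\Pi_B\preceq B$ and $I-\Pi_B=VV^\dagger$. From $V^\dagger AV\succeq(\beta/16)I$ we get, for any vector $\xi$,
\[
\sqrt\gamma\,\|(I-\Pi_B)\xi\|\le\|\Pi_A(I-\Pi_B)\xi\|\le\|\Pi_A\xi\|+\|\Pi_B\xi\| .
\]
Consequently
\begin{equation}\label{eq:angle}
\|\xi\|\le2\gamma^{-1/2}\big(\|\Pi_A\xi\|+\|\Pi_B\xi\|\big).
\end{equation}

Let $E$ be the energy of the path. Expand $\ket{\psi_i}=\sum_{b,b'}\ket{bb'}_{gg'}\otimes\xi^i_{bb'}$. Then
\[
\|\xi^i_{01}\|^2+\|\xi^i_{10}\|^2\le E,\qquad\|\Pi_A\xi^i_{00}\|\le\sqrt E,\qquad\|\Pi_B\xi^i_{11}\|\le\sqrt E .
\]
The operators $Y=\bra{11}U_i\ket{00}$ and $Y'=\bra{11}U_i\ket{11}$ are contractions on the remaining qubits, and
\begin{equation}\label{eq:step}
\xi^i_{11}=Y\xi^{i-1}_{00}+Y'\xi^{i-1}_{11}+r,\qquad\|r\|\le\sqrt E .
\end{equation}
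If $U_i$ does not act on both $g$ and $g'$, then $Y=0$. If it does, then $Y$ and $Y'$ are scalars. In that case $\|\Pi_AY\xi^{i-1}_{00}\|\le\sqrt E$, and applying $\Pi_B$ to \eqref{eq:step} gives $\|\Pi_BY\xi_{00}^{i-1}\|\le3\sqrt E$. By \eqref{eq:angle}, $\|Y\xi^{i-1}_{00}\|\le8\sqrt{E/\gamma}$.

In both cases $\|\xi^i_{11}\|\le\|\xi_{11}^{i-1}\|+9\sqrt{E/\gamma}$. Since $\xi^0_{11}=0$, we obtain $\|g\ket{\psi_i}\|\le10m\sqrt{E/\gamma}$. Thus $\bra{\psi_i}(\Hsw+g)\ket{\psi_i}\le101m^2E/\gamma$ for every $i$. By Lemma~\ref{lem:switch} the left side is at least $1/(4m^2)$ for some $i$.
\end{proof}

The main theorem now follows by normalizing the Hamiltonians.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Gharibian and Sikora~\cite{GS18} show that ground state connectivity is in \QCMA\ for any constant locality, $2$-qubit gates, polynomial $m$ and inverse polynomial gaps. This gives containment in all three cases. For hardness we reduce from the two-basis problem, using Lemma~\ref{lem:two}.

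For (a), take $H$ from Theorem~\ref{thm:ising} with $m=m_0$, and expand it into monomials. Discard the constant term, and replace each $-\lambda\mu$, where $\lambda>0$ and $\mu$ is a monomial, by $\lambda(1-\mu)$. The result is $H+E_0I$ for an explicit number $E_0$, and it is a sum of positive semidefinite diagonal $2$-local terms. Its ground energy is $E_0$. Divide it by $\Delta$, defined as four times the sum of the norms of these terms. Set
\[
c=E_0/\Delta,\qquad s=c+\gamma/(18m^2\Delta).
\]
Then $c$ is the ground energy, $s\le1/2$, and $s-c$ is inverse polynomial. A yes-instance has a path of cost $c$. For a no-instance, every path either ends at distance more than $1/2$ from $\ket\phi$ or has energy at least $s$.

For (b) and (c), the terms in Theorems~\ref{thm:code} and~\ref{thm:basis} have norm at most $2$, so we divide $H$ by $2$. Take $c=0$, take $m=m_0$ or $m=m_1$, and let $s$ be half the corresponding soundness bound. The last assertion of the theorem is the soundness statement of those two theorems.
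\end{proof}

\begin{rem*}
Part (a) needs endpoints in superposition, unless every promise problem in \QCMA\ is in \NP. Indeed, suppose that $H$ is classical, that $c<1$ is its ground energy, and that the endpoints are basis states. A path of cost at most $c$ stays in the ground space and has $\langle\phi|\psi_m\rangle\neq0$. Following nonzero amplitudes backwards from $\ket\phi$ gives $m+1$ strings of minimum energy that join the endpoints, with consecutive strings differing in at most two bits. Conversely, any such list of strings is a path of cost $c$. So the list is an \NP\ witness.
\end{rem*}

\section{Conclusions}\label{sec:conc}

Ground space connectivity is \QCMA-complete for $2$-local commuting Hamiltonians, and even for classical ones. The quantum difficulty of the problem can thus reside entirely in the two states to be connected.

We do not know whether locality $2$ on qubits can be achieved with a frustration-free Hamiltonian, or with one instance that is sound for every $m$. For basis state endpoints, localities below $5$ remain open for commuting Hamiltonians that are not classical. We have not addressed $1$-local Hamiltonians, where the problem becomes one about the circuit size of a state transformation.

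\appendix

\section{Proof of Lemma~\ref{lem:two}}\label{app}

We use two known results.
\begin{itemize}
\item \cite{JKNN12} Every problem in \QCMA\ has a verifier made of Hadamard, Toffoli and NOT gates that accepts some classical witness with probability $1$ on a yes-instance, and accepts each classical witness with probability at most $1/2$ on a no-instance.
\item \cite[Section 14.4]{KSV02} Suppose that a circuit $O_L\cdots O_1$, with its ancillas in $\ket0$, accepts every state of its witness register with probability at most $1/2$. Then Kitaev's Hamiltonian, on a clock with basis $\ket0,\dots,\ket L$,
\begin{multline*}
\proj0\otimes\!\!\sum_{i\text{ ancilla}}\!\!\proj1_i+\proj L\otimes\proj0_{\mathrm{out}}\\
+\frac12\sum_{t=1}^L\Big(\proj t+\proj{t-1}-\ket t\bra{t-1}\otimes O_t-\ket{t-1}\bra t\otimes O_t^\dagger\Big),
\end{multline*}
has smallest eigenvalue $\Omega(L^{-3})$.
\end{itemize}

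Start from the verifier of~\cite{JKNN12}. Let it first copy the witness, in the computational basis, to ancillas that it never uses again. On a no-instance it then accepts every quantum witness with probability at most $1/2$.

Next rewrite the circuit using the gates $Z$ and $\mathsf{H}$ (Hadamard) and their controlled versions $\mathsf{C}Z$ and $\mathsf{CH}$. NOT and CNOT are conjugates of $Z$ and $\mathsf CZ$ by $\mathsf H$. The product $(\mathsf{CH}_{1,3}\,\mathsf CZ_{2,3})^2$ applies $\mathsf HZ\mathsf HZ=XZ$ to qubit $3$ if qubits $1$ and $2$ are both $1$, and acts as the identity otherwise. It therefore computes their AND into an ancilla in the state $\ket0$. Following it by a CNOT and by its inverse gives a Toffoli gate. Let $G_1,\dots,G_T$ be the resulting gates. Each has eigenvalues $\pm1$ and an orthonormal eigenbasis of products of the vectors $\ket0,\ket1,\ket{\theta_+},\ket{\theta_-}$.

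We use the clock of Bravyi~\cite{Bra06}, and express all its constraints by product vectors. The clock has qubits $p_t$ and $e_t$ for $t\in[T]$. Its \emph{legal} states are $\ket{t,b}$ for $t\in[T]$ and $b\in\{0,1\}$, in which $p=\mathbf 1_t$ and $e=1^{t-1}b\,0^{T-t}$. The constraints are the following vectors, for all $t$ for which the indices make sense.
\begin{enumerate}
\item $\ket0_{e_t}\ket1_{e_{t+1}}$,\quad $\ket1_{p_t}\ket0_{e_{t-1}}$,\quad $\ket1_{p_t}\ket1_{e_{t+1}}$,\quad $\ket0_{e_1}\ket0_{p_1}$,\quad $\ket1_{e_T}\ket0_{p_T}$.
\item $\ket{10}_{e_te_{t+1}}\ket{00}_{p_tp_{t+1}}$ and $\ket{10}_{e_te_{t+1}}\ket{11}_{p_tp_{t+1}}$.
\item $\ket{10}_{e_te_{t+1}}\ket{+}_{p_t}\ket{-}_{p_{t+1}}$.
\item $\ket1_{p_t}\otimes\frac1{\sqrt2}(\ket0-\lambda\ket1)_{e_t}\otimes\ket\omega$, for each $\ket\omega$ in the product eigenbasis of $G_t$, where $\lambda$ is its eigenvalue.
\item $\ket0_{e_1}\ket1_i$ for each ancilla $i$, and $\ket1_{e_T}\ket0_{\mathrm{out}}$.
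\end{enumerate}
Each constraint involves at most four qubits. The clock qubits use the list $\{\ket0,\ket1,\ket+,\ket-\}$, and the circuit qubits use $\{\ket0,\ket1,\ket{\theta_+},\ket{\theta_-}\}$. Let $K$ be the sum of the projectors onto these vectors.

A clock basis state satisfies items 1 and 2 exactly when it is legal. Indeed, item 1 forces $e=1^r0^{T-r}$ for some $r$, and allows $p_t=1$ only for $t\in\{r,r+1\}$. The last two vectors of item 1, together with item 2, then force exactly one such $p_t$ to be $1$. For fixed $t$, the projectors of item 4 sum to $p_t\otimes\frac12(I-X_{e_t}\otimes G_t)$.

\paragraph{Completeness.} Let $y$ be a witness that is accepted with certainty, and put
\[
\ket\eta=\frac1{\sqrt{2T}}\sum_{t,b}\ket{t,b}\otimes G_t^{\,b}G_{t-1}\cdots G_1\ket{y,0\cdots0}.
\]
This state satisfies items 1, 2, 4 and 5. In its component with $e_te_{t+1}=10$, the pair $p_tp_{t+1}$ is in the state $\ket{10}+\ket{01}$, which is orthogonal to $\ket+\ket-$. So item 3 is satisfied too, and $K\ket\eta=0$. To prepare $\ket\eta$, create the uniform superposition of the $2T$ legal clock states, write $y$, and apply $G_t$ controlled on $e_t$ for $t=1,\dots,T$. This takes polynomially many two-qubit gates, which determines $\ell$.

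\paragraph{Soundness.} Let $\ket{\Psi^-}=(\ket{01}-\ket{10})/\sqrt2$. The two-qubit operators
\[
\proj{00}+\proj{11}+\proj{{+}{-}}\qquad\text{and}\qquad\proj{00}+\proj{11}+\proj{\Psi^-}
\]
have the same kernel, spanned by $\ket{01}+\ket{10}$. So the first is at least $\kappa$ times the second, for an absolute constant $0<\kappa\le1$. Hence $K\succeq\kappa K'$, where $K'$ is obtained by replacing $\ket+\ket-$ with $\ket{\Psi^-}$ in item 3.

On legal clock states, item 4 couples only $\ket{t,0}$ with $\ket{t,1}$, and the new item 3 couples only $\ket{t,1}$ with $\ket{t+1,0}$. So $K'$ preserves the subspace with a legal clock, and hence also its orthogonal complement. On the complement $K'\succeq I$, by items 1 and 2. On the legal subspace $K'$ is Kitaev's Hamiltonian for the circuit $G_1,I,G_2,I,\dots,G_T$ of length $2T-1$. For a no-instance we conclude that $K\succeq\beta I$ with $\beta=\Omega(T^{-3})$.

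\medskip
It remains to match the format of Definition~\ref{def:two}. Replace each constraint on fewer than four qubits by its products with all computational basis states of suitably many other qubits. This leaves $K$ unchanged. Then repeat one constraint until $J$ is a power of two. This can only increase $K$, and it preserves the kernel. \qed

\end{document}
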